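\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Qb{{\overline{\mathbb Q}}}
\def\RR{{\mathcal R}}
\def\lqs{\leqslant}
\def\gqs{\geqslant}
\def\ord{\operatorname{ord}}
\def\sgn{\operatorname{sgn}}
\def\be{{\mathbf e}}
\def\bF{{\mathbf F}}
\newcommand{\e}{\eqref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{adef}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Lifting and deciding hidden links between asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Sullivan proved that Ramanujan's expansions for the exponential function and the exponential integral have the same coefficients up to sign. We consider a class of asymptotic expansions containing these two, Stirling's series, and saddle-point expansions with algebraic and logarithmic phases in any dimension. Every polynomial identity in this class is shown to be a special case of an identity with free parameters between solutions of linear difference and differential equations. This is an analog of the theorem of Siegel, Shidlovskii and Beukers, and it yields an algorithm that proves or refutes any such identity. It also shows that Ramanujan's two expansions have no further links.
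\end{abstract}

\section{Introduction}
Entries 48 and 49 in Chapter 12 of Ramanujan's second notebook \cite[pp. 181--184]{Ber} concern the numbers $\theta_n$ and $\Psi_n$ determined by
\begin{equation}\label{ram}
 \sum_{j=0}^{n-1}\frac{n^j}{j!}+\frac{n^n}{n!}\theta_n=\frac{e^n}{2},
 \qquad
 \sum_{j=0}^{n-1}\frac{j!}{n^j}+\frac{n!}{n^n}\Psi_n=\frac{n\,\mathrm{Ei}(n)}{e^n}.
\end{equation}
We regard their asymptotic expansions as formal series:
\begin{equation*}
 \theta(n)=\frac13+\frac{4}{135n}-\frac{8}{2835n^2}-\cdots,\qquad
 \Psi(n)=-\frac13+\frac{4}{135n}+\frac{8}{2835n^2}-\cdots.
\end{equation*}
Likewise $g(n)=1+1/(12n)+\cdots$ is the formal series in Stirling's approximation $n!\sim\sqrt{2\pi n}\,(n/e)^ng(n)$. O'Sullivan conjectured in \cite{OSa}, and proved in \cite{OSb}, the hidden link
\begin{equation}\label{link}
 \Psi(n)=-\theta(-n).
\end{equation}
Both of the proofs in \cite{OSb} rely on special features of this example. Three questions remain. Why do such identities hold? Is there a method that will settle the next one? And are there more links between these series?

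For hypergeometric sums and integrals with free parameters, a general method is provided by Zeilberger's holonomic approach \cite{Zei}. It does not apply directly to \e{link} because $n$ has two roles in \e{ram}. It is the number of terms, in which the sums satisfy a recurrence, and it is the argument, in which they satisfy a differential equation. Tying the two together destroys both equations. Our main result is that, in any true identity, they can be untied again.

Let $K$ be $\C$ or the field $\Qb$ of algebraic numbers. Let $d\gqs1$, write $y=(y_1,\dots,y_d)$, and let $\RR$ be the ring of formal series
\begin{equation}\label{ring}
 \Phi(n,y)=\sum_{r\in\frac1q\Z}\frac{c_r(y)}{n^r},\qquad c_r\in K[y],\qquad \deg c_r\lqs \kappa r+\kappa'.
\end{equation}
The positive integers $q$, $\kappa$, $\kappa'$ may depend on $\Phi$, and $\deg 0=-\infty$. Fix numbers $a_1,\dots,a_d\in K$ that are {\em linearly independent over $\Q$}. We use the commuting operators
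\begin{equation}\label{ops}
 \sigma_i:\ y_i\mapsto y_i+1,\qquad
 \partial:=\partial_n-D,\qquad D:=a_1\partial_{y_1}+\cdots+a_d\partial_{y_d}.
\end{equation}
In terms of the variables $n$ and $s_i:=a_in+y_i$, the operator $\sigma_i$ shifts $s_i$, while $\partial$ differentiates with respect to $n$ with every $s_i$ held fixed. For $\beta\in\Z_{\gqs0}\times\Z^d$ put $\Phi^{[\beta]}:=\partial^{\beta_0}\sigma_1^{\beta_1}\cdots\sigma_d^{\beta_d}\Phi$.

\begin{adef}
As in \cite{CS}, call $\Phi\in\RR$ {\em $\partial$-finite} if the $\Phi^{[\beta]}$ span a space of finite dimension over $K(n,y)$. A series $\varphi(n)$ is {\em of Stirling type} if $\varphi(n)=\Phi(n,0)$ for some $d$, some $a_1,\dots,a_d$ and some $\partial$-finite $\Phi$.
\end{adef}

The series of Stirling type form an algebra that is closed under $d/dn$ and under the substitutions $n\mapsto\lambda n+\mu$ with $\lambda\ne0$. It contains $\theta$, $\Psi$ and $g$. By Theorem \ref{lap} it also contains the saddle-point expansions of
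\begin{equation}\label{int}
 \int h(x)\left(e^{-f_0(x)}f_1(x)^{a_1}\cdots f_d(x)^{a_d}\right)^n dx_1\cdots dx_k
\end{equation}
for algebraic functions $h$, $f_i$ and arbitrary exponents. This covers every nondegenerate saddle in any dimension, and saddles and endpoints of every order in one dimension. Among the examples are the expansions of incomplete gamma and beta functions with proportional large parameters, and Debye's expansions of Bessel functions.

A polynomial identity between such series says that a single series $\Phi(n,0)$ is zero. The next result describes when this happens.

\begin{theorem}\label{main}
Let $\Phi\in\RR$ be $\partial$-finite. Then $\Phi(n,0)=0$ if and only if there is an identity
\begin{equation}\label{lift}
 p(n)\,\Phi(n,y)=\sum_\beta u_\beta(n,y)\,\Phi^{[\beta]}(n,y),
\end{equation}
where the sum is finite, $p\in K[n]$ is nonzero, and each $u_\beta\in K[n,y]$ satisfies $u_\beta(n,0)=0$.
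\end{theorem}

So a hidden link is never an accident of the value $y=0$. It comes from an identity in which $y$ is free. We show that identities of this second kind can be checked in finitely many steps, and obtain the following. The {\em effective descriptions} in its statement are defined in Section \ref{ini}, and for \e{int} they can be computed from the integrand.

\begin{theorem}\label{dec}
There is an algorithm which, given effective descriptions of series $\varphi_1,\dots,\varphi_t$ of Stirling type over $\Qb$ and a polynomial $P$ over $\Qb$, decides whether $P(n,\varphi_1,\dots,\varphi_t)=0$. One may also compute a basis for all such relations $P$ up to any given total degree.
\end{theorem}

Our proof also limits the number of coefficients for which a false identity can appear to be true. Let $\ord\Phi$ be the least $r$ with $c_r\ne0$ in \e{ring}, and set $\ord0=\infty$.

\begin{theorem}\label{mult}
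Let $\varphi_1,\dots,\varphi_t$ be of Stirling type. There is a constant $C$ such that, for all $N\gqs1$ and all $p_j\in K[n]$ of degree at most $N$, the series $p_1\varphi_1+\cdots+p_t\varphi_t$ is either zero or has order at most $CN$.
\end{theorem}

Lastly, we answer the third question.

\begin{theorem}\label{only}
The series $\theta^{(k)}(\lambda n+\mu)$, for $k\gqs0$, $\lambda\in\C\setminus\{0\}$ and $\mu\in\C$, are algebraically independent over the field generated by $\C(n)$ and all the series $g^{(k)}(\lambda n+\mu)$.
\end{theorem}

Thus every relation among $\theta$, $\Psi$, $g$ and their derivatives, shifts and dilations follows from \e{link} together with relations involving $g$ alone. In particular $\theta$ satisfies no algebraic differential or difference equation. This places it beyond the zero tests of Denef and Lipshitz \cite{DL}, van der Hoeven and Pogudin \cite{HP}, and Chen, Fang and van der Hoeven \cite{CFH}.

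The model for Theorem \ref{main} is the Siegel--Shidlovskii theorem \cite{Shi}, as refined by Andr\'e \cite{And} and Beukers \cite{Beu}: relations between values of $E$-functions come from relations between the functions. Fischler and Rivoal \cite{FR} turned that result into an algorithm. In our setting $K(n)$ takes the place of a number field and $\ord$ takes the place of the absolute value. The closest earlier results for formal series appear to be those of Sch\"afke and Singer \cite{SS} and Adamczewski, Dreyfus, Hardouin and Wibmer \cite{ADHW}. They compare series that each satisfy a linear equation in one variable, and $\Phi(n,0)$ need not do so.

The main proof, in Section \ref{prf}, uses an auxiliary function in the style of Gel'fond and Schneider. It succeeds because there are $d+1$ operators $\partial,\sigma_1,\dots,\sigma_d$ and only $d$ variables $y_i$. The other ingredients are a form of Shidlovskii's lemma, proved in Section \ref{shi}, and Philippon's zero estimate, quoted in Section \ref{zer}.

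\section{Initial results}\label{ini}
The ring $\RR$ is a domain and $\ord$ is a valuation on it. None of $\sigma_i^{\pm1}$, $\partial_n$, $\partial_{y_i}$, $\partial$ decreases the order. A nonzero polynomial $P\in K[n,y]$ has $\ord P=-\deg_nP\lqs0$. A rational function, or an element of $\RR$, that is fixed by every $\sigma_i$ is independent of $y$. If it is also killed by $\partial$ then it lies in $K$.

Call a $K(n,y)$-subspace of the fraction field of $\RR$ {\em stable} if it has finite dimension and is mapped into itself by $\partial,\sigma_1,\dots,\sigma_d$. Since $\sigma_i$ preserves dimensions, it maps a stable space onto itself. So $\Phi\in\RR$ is $\partial$-finite exactly when it lies in a stable space. Equivalently, for each $\tau\in\{\partial,\sigma_1,\dots,\sigma_d\}$ there is an equation
\begin{equation}\label{eqs}
 \sum_{j=0}^{m_\tau}P_{\tau,j}(n,y)\,\tau^j\Phi=0,\qquad P_{\tau,j}\in K[n,y],\quad P_{\tau,m_\tau}\ne0.
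\end{equation}
Indeed, given \e{eqs}, the $\Phi^{[\beta]}$ in which each $\tau$ has an exponent between $0$ and $m_\tau-1$ span a stable space.

When $K=\Qb$, an {\em effective description} of $\Phi$, or of $\Phi(n,0)$, consists of the numbers $a_i$, $q$, $\kappa$, $\kappa'$, a procedure for computing each $c_r$, and equations \e{eqs}. These equations give formulas for the action of $\partial$ and $\sigma_i^{\pm1}$ on the finite spanning set just mentioned. Hence linear algebra produces a nontrivial relation between any sufficiently many explicit elements of its span. We do not need to know whether the spanning set is a basis.

\begin{prop}\label{clo}
The series of Stirling type form a $K(n)$-algebra containing each $n^{1/q}$. It is closed under $d/dn$ and under $n\mapsto\lambda n+\mu$ for $\lambda,\mu\in K$ with $\lambda\neq0$. All these operations can be carried out on effective descriptions.
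\end{prop}
\begin{proof}
Suppose first that $a=(a_1,\dots,a_d)$ is fixed. Rational functions of $n$ and powers of $n$ satisfy equations \e{eqs} of the first order. If $V$ and $W$ are stable then so are $V+W$, the span of $VW$, and the spaces $V+\partial_nV$ and $V+\partial_{y_i}V$. Therefore the $\partial$-finite series form an algebra closed under $\partial_n$ and $\partial_{y_i}$. Also, after a choice of $\lambda^{1/q}$, the series $\Phi(\lambda n+\mu,y)$ is $\partial$-finite for the vector $\lambda a$.

To combine series belonging to different vectors, let the entries of $b$ be a $\Z$-basis of the group generated by all their entries. Each original vector has the form $a=Mb$, where the integer matrix $M$ has independent rows. The substitution $\Phi(n,y)\mapsto\Phi(n,My)$ is then injective. It carries $\partial$ for $a$ to $\partial$ for $b$, and a shift in the new variables corresponds to an integer shift in the old ones. So it preserves $\partial$-finiteness, and it does not change the value at $y=0$. In every case we have an explicit finite spanning set, from which new equations \e{eqs} can be found.
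\end{proof}

\section{Saddle-point expansions}\label{sad}
\subsection{The general case}
Let $h,f_0,\dots,f_d\in K[[x_1,\dots,x_k]]$ be algebraic over $K(x)$, normalized so that $f_0(0)=0$ and $f_i(0)=1$ for $i\gqs1$. The phase in \e{int} is
\begin{equation*}
 \phi:=f_0-a_1\log f_1-\cdots-a_d\log f_d.
\end{equation*}
Our condition on the $a_i$ is no restriction here. We may replace them by a basis of the group they generate, and the $f_i$ by suitable products of their integer powers. If no logarithms remain, take $a_1=f_1=1$.

Assume that $\phi$ begins with
\begin{equation*}
 \phi_0:=b_1x_1^{\ell_1}+\cdots+b_kx_k^{\ell_k}\qquad(b_j\ne0,\ \ell_j\gqs1),
\end{equation*}
in the sense that all terms of $\phi-\phi_0$ have weight greater than $1$ when $x_j$ has weight $1/\ell_j$. This holds for every nonconstant phase when $k=1$. After a linear change of variables it holds at any nondegenerate saddle.

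Fix integers $1\lqs \nu_j\lqs\ell_j$ and roots $b_j^{1/\ell_j}$. In one variable, dropping the subscript $j$, define
\begin{equation}\label{mom}
 \langle x^{\nu-1+\ell t}\rangle:=\frac{\Gamma(\nu/\ell+t)}{\Gamma(\nu/\ell)}\,(bn)^{-\nu/\ell-t}\qquad(t\in\Z_{\gqs0}),
\end{equation}
and let the bracket of any other power of $x$ be zero. The gamma quotient is rational. Apart from the constant factor $\Gamma(\nu/\ell)/\ell$, the value \e{mom} is the integral of the monomial against $e^{-bnx^\ell}$ along a ray of steepest descent. Checking on monomials gives, for polynomials $p(x)$,
\begin{equation}\label{rules}
 \partial_n\langle p\rangle=-\langle bx^\ell p\rangle,\qquad
 \langle p'-nb\ell x^{\ell-1}p\rangle=-\ell\,\delta_{\nu,\ell}\,p(0).
\end{equation}
In several variables set $\langle x^\alpha\rangle:=\prod_j\langle x_j^{\alpha_j}\rangle$.

Let $\be$ denote the symbol $e^{-nf_0}f_1^{s_1}\cdots f_d^{s_d}$. For $p\in K[[x]][n,y]$ define the formal integral
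\begin{equation}\label{fint}
 I(p\,\be):=\left\langle p\cdot e^{-n(\phi-\phi_0)}f_1^{y_1}\cdots f_d^{y_d}\right\rangle,
\end{equation}
expanding in powers of $x$ and applying the bracket to each term. This is the usual computation in the methods of Laplace and Perron; see \cite{OSa}. The contribution of the origin to \e{int} is a linear combination, with constant coefficients, of the series $I(h\,\be)|_{y=0}$ for the different choices of the $\nu_j$. At a nondegenerate interior saddle it is $\pi^{k/2}$ times the one with every $\nu_j=1$.

\begin{theorem}\label{lap}
The series $I(h\,\be)$ lies in $\RR$ and is $\partial$-finite. When $K=\Qb$, an effective description of it can be computed.
\end{theorem}
\begin{proof}
Put $q=\ell_1\cdots\ell_k$, and give $n$ weight $-1$ and $y$ weight $0$. Every term of $n(\phi-\phi_0)$ has weight at least $1/q$, and the coefficient of $x^\alpha$ in $\prod f_i^{y_i}$ has degree at most $|\alpha|$ in $y$. So the expression inside the bracket in \e{fint} has finitely many terms of each weight $w$, and their degree in $y$ is at most $qw+O(1)$. The bracket sends these terms to multiples of $n^{-w-\sum1/\ell_j}$. This gives \e{ring}, with computable constants and coefficients.

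Our operators act on $K[[x]][n,y]\,\be$ according to
\begin{equation*}
 \partial\be=-f_0\be,\qquad\sigma_i\be=f_i\be,\qquad
 \partial_{x_j}\be=\Bigl(-n\,\partial_{x_j}f_0+\sum_i s_i\frac{\partial_{x_j}f_i}{f_i}\Bigr)\be.
\end{equation*}
By \e{rules}, the map $I$ commutes with $\partial$ and each $\sigma_i$. Also $I(\partial_{x_j}(p\,\be))$ is a constant multiple of the formal integral, in $k-1$ variables, of the restriction of $p\,\be$ to $x_j=0$.

We now use induction on $k$, the case $k=0$ being trivial, with the counting argument of Lipshitz \cite{Lip} and Zeilberger \cite{Zei}. Fix $\tau\in\{\partial,\sigma_1,\dots,\sigma_d\}$ and a basis $(\omega_l)$ of $K(x,h,f_0,\dots,f_d)$ over $K(x)$. Let $Q(x)$ be a common denominator for the coordinates of $h$, of each $\partial_{x_j}\omega_l$, and of the products of each $\omega_l$ with $f_0$, $f_i$, $\partial_{x_j}f_0$ and $\partial_{x_j}f_i/f_i$. Applying at most $N$ operators from the list $n,y_i,\tau,\partial_{x_j}$ to $h\,\be$ produces
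\begin{equation*}
 Q^{-N-1}\sum_lp_l(n,y,x)\,\omega_l\,\be
\end{equation*}
for polynomials $p_l$ of degree $O(N)$. These lie in a $K$-space of dimension $O(N^{k+d+1})$, whereas the number of monomials in the operators grows like $N^{k+d+2}$. For large $N$, linear algebra therefore finds a relation
\begin{equation}\label{tel}
 \sum_\alpha\partial_x^\alpha\,\mathcal L_\alpha(h\,\be)=0,
\end{equation}
where the operators $\mathcal L_\alpha$ are polynomials in $n,y,\tau$ and are not all zero.

Choose $\alpha$ with $\mathcal L_\alpha\ne0$ and $|\alpha|$ least, and multiply \e{tel} by $x^\alpha$. Modulo operators with a left factor $\partial_{x_j}$, the operator $x^\alpha\partial_x^{\alpha'}$ equals $\pm\alpha!$ if $\alpha'=\alpha$, and it is zero for every other $\alpha'$ with $|\alpha'|\gqs|\alpha|$. Applying $I$ now expresses $\mathcal L_\alpha I(h\,\be)$ as a $K[n,y]$-linear combination of integrals of the same kind in $k-1$ variables. By induction, a nonzero operator $\mathcal L$ in $n,y,\tau$ kills this combination. Then $\mathcal L\mathcal L_\alpha\ne0$ provides the equation \e{eqs}. Each step is effective, using the standard arithmetic of algebraic power series.
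\end{proof}

\subsection{The series of Stirling and Ramanujan}
For positive integers $n$ we have
\begin{align*}
 \frac{e^nn!}{n^{n+1}}&=\int_{-1}^\infty e^{-nx}(1+x)^{n-1}\,dx,\\
 -\frac2n\,\theta_n&=\int_{-1}^\infty\sgn(x)\,e^{-nx}(1+x)^{n-1}\,dx,\\
 -\frac{e^nn!}{n^{n+1}}\,\Psi_n&=\mathrm{p.v.}\int_{-1}^\infty e^{-nx}(1+x)^{n}\,\frac{dx}{x}.
\end{align*}
The first is Euler's integral, and the second follows from it on expanding $(1+x)^{n-1}$ in the range $x>0$. The third is \cite[Eq. (8.6)]{OSa}.

Accordingly take $k=d=a_1=1$, $f_0=x$ and $f_1=1+x$, so that $\phi_0=x^2/2$ and $s=n+y$. Write $I_1$ and $I_2$ for \e{fint} with $\nu=1$ and $\nu=2$, and put
\begin{equation*}
 G:=I_1\bigl(\be/(1+x)\bigr),\qquad T:=I_2\bigl(\be/(1+x)\bigr),\qquad H:=I_1(\be/x).
\end{equation*}
In $H$ we use the principal value $\langle x^{-1}\rangle=0$, which respects the first rule in \e{rules}. Laplace's method gives
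\begin{equation}\label{val}
 G(n,0)=\sqrt{2/n}\,g(n),\qquad T(n,0)=-2\theta(n)/n,\qquad H(n,0)=-G(n,0)\Psi(n).
\end{equation}
From \e{rules} and $\partial_x\be=(-n+s/(1+x))\be$ we obtain
\begin{equation}\label{sys}
\begin{aligned}
 \sigma G&=\frac sn\,G, &\qquad \sigma T&=\frac sn\,T+\frac2n, &\qquad \sigma H&=H+\frac sn\,G,\\
 \partial G&=-\frac yn\,G, & \partial T&=-\frac yn\,T-\frac2n, & \partial H&=-\frac sn\,G.
\end{aligned}
\end{equation}
The leading coefficient of $G$ is a nonzero constant, so $1/G$ lies in $\RR$. It is $\partial$-finite by \e{sys}. Hence $g$, $\theta$ and $\Psi$ are of Stirling type, with effective descriptions.

It is instructive to see the identity with a free parameter that lies behind \e{link}. It is
\begin{equation}\label{two}
 H(n,y)=\frac{n+y}{2}\,G(n,y)\,T(-n,-y).
\end{equation}
By \e{sys}, the series $\tilde T:=T(-n,-y)$ satisfies $(s+1)\sigma\tilde T=n\tilde T+2$ and $n\,\partial\tilde T=y\tilde T-2$. Therefore the right side of \e{two} obeys the same two equations as $H$, and the difference of the two sides is a constant. This constant is zero because only exponents in $\frac12+\Z$ occur. Setting $y=0$ recovers O'Sullivan's theorem.

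\section{Stable subspaces}\label{shi}
In this section and Section \ref{prf}, $V$ is a stable space with a basis $F_1,\dots,F_m\in\RR$, where $m\gqs1$. We write this basis as a column $\bF$.

\begin{lemma}\label{soc}
There is a finite-dimensional $K$-subspace $E$ of $\sum_iK[n,y]F_i$ that contains a nonzero element of every nonzero stable subspace of $V$.
\end{lemma}
\begin{proof}
Every nonzero stable subspace contains a minimal one. Call a $K(n,y)$-linear map a {\em morphism} if it commutes with $\partial$ and the $\sigma_i$. By the Jordan--H\"older theorem, the minimal subspaces fall into finitely many isomorphism classes. Let $W$ represent one of them.

We claim that morphisms $W\to V$ that are independent over $K$ are also independent over $K(n,y)$. If not, take a shortest relation $\sum c_j\iota_j=0$ between them, with $c_1=1$. Applying the operators gives the shorter relations $\sum(\sigma_ic_j-c_j)\iota_j=0$ and $\sum(\partial c_j)\iota_j=0$. These must be trivial, so every $c_j$ lies in $K$, a contradiction.

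The morphisms $\iota:W\to V$ therefore form a $K$-space of finite dimension. Fix a nonzero $w\in W$, and let $E$ be spanned by all the $\iota(w)$, for all the representatives $W$. Finally multiply $E$ by one polynomial to clear denominators.
\end{proof}

The next result is our form of Shidlovskii's lemma. Notice that the degree in $y$ does not appear in the bound.

\begin{prop}\label{low}
There is a constant $C_1$ such that every nonzero row $P\in K[n,y]^m$ satisfies
\begin{equation*}
 \ord(P\bF)\lqs(m-1)\deg_nP+C_1.
\end{equation*}
\end{prop}
\begin{proof}
Put $Z=P\bF\ne0$ and $M=\deg_nP$. Implied constants depend only on $\bF$. The spans of the $Z^{[\beta]}$ with $\beta\in\Z_{\gqs0}^{d+1}$ and $|\beta|\lqs j$ increase strictly with $j$ until they become stable. So the least stable space containing $Z$ has a basis $Z_1,\dots,Z_t$, with $t\lqs m$, chosen from those $Z^{[\beta]}$ with $|\beta|<m$. For a nonzero polynomial $Q$ depending only on $\bF$, we have $QZ_j=P_j\bF$, where the polynomial rows $P_j$ are independent and $\deg_nP_j\lqs M+O(1)$.

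By Lemma \ref{soc} this space contains a nonzero $Y=P_0\bF\in E$. Here $\deg_nP_0=O(1)$. Also $\ord Y=O(1)$, because series of distinct orders are linearly independent over $K$. As $P_0$ lies in the span of $P_1,\dots,P_t$, Cramer's rule gives
\begin{equation*}
 \Delta Y=Q\,(\Delta_1Z_1+\cdots+\Delta_tZ_t)
\end{equation*}
for polynomials $\Delta\ne0$ and $\Delta_j$ with $\deg_n\Delta_j\lqs(m-1)M+O(1)$. The order of the left side is at most $\ord Y$. The order of the right side is at least $\ord Z-(m-1)M-O(1)$.
\end{proof}

\section{A zero estimate}\label{zer}
We need the following case of \cite[Thm. 2.1]{Phi}, in which the algebraic group is $\C^d$ and derivatives are taken along the line $\C a$. Recall $D$ from \e{ops}.

\begin{theorem}[Philippon]\label{phil}
There is a constant $c$, depending only on $d$, with the following property. Let $L,S\gqs1$ be integers, and let $\Sigma\subset\C^d$ be a finite set containing $0$. Suppose that a nonzero polynomial $Q$ of degree at most $L$ satisfies $(D^kQ)(v)=0$ whenever $0\lqs k\lqs dS$ and $v$ is a sum of $d$ elements of $\Sigma$. Then there is a linear subspace $W\subset\C^d$, of codimension $j\gqs1$, such that
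\begin{equation}\label{ph}
 (S+1)^\delta\cdot\#\bigl((\Sigma+W)/W\bigr)\lqs cL^j,
\end{equation}
where $\delta=0$ if $a\in W$ and $\delta=1$ otherwise.
\end{theorem}

\begin{prop}\label{uni}
For each integer $L\gqs1$ there is a positive integer $R=R(L)=O(L^{d/(d+1)})$ with the following property. For any $v_1\in\Z^d$ there is a set $\mathcal S$ of exactly $\binom{L+d}{d}$ pairs $(k,v)$, with $0\lqs k\lqs R$ and $v\in v_1+\{0,\dots,R\}^d$, such that:
\begin{enumerate}
\item[(i)] if $\deg Q\lqs L$ and $(D^kQ)(v)=0$ for all $(k,v)\in\mathcal S$, then $Q=0$;
\item[(ii)] if $(k,v)\in\mathcal S$ and $k\gqs1$, then $(k-1,v)\in\mathcal S$.
\end{enumerate}
\end{prop}
\begin{proof}
By translation we may take $v_1=0$. Suppose that a nonzero $Q$ satisfies the hypothesis of Theorem \ref{phil} with $\Sigma=\{0,\dots,S\}^d$. Let $t$ be the rank of the image of $\Z^d$ in $\C^d/W$. Then $t\gqs j$, and the image of $\Sigma$ has at least $(S+1)^t$ elements. If $t=j$ then $W\cap\Z^d$ has rank $d-j$, so $W$ is a proper subspace defined over $\Q$. The independence of the $a_i$ then forces $a\notin W$. In all cases $t+\delta\gqs j+1$, and \e{ph} gives $(S+1)^{j+1}\lqs cL^j$.

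This is impossible if $S=\lceil c'L^{d/(d+1)}\rceil$ for a large enough constant $c'$. With $R=dS$, the functionals $Q\mapsto(D^kQ)(v)$ for $k\lqs R$ and $v\in\{0,\dots,R\}^d$ therefore span the dual of the space of polynomials of degree at most $L$.

Order the pairs first by $k$, and then by a fixed ordering of the points $v$. Keep each pair whose functional is not a combination of earlier ones. The result is a basis, giving (i). If $(k-1,v)$ is discarded then composing with $D$ shows that $(k,v)$ is discarded too, giving (ii).
\end{proof}

\section{Proof of the main theorem}\label{prf}
\begin{prop}\label{key}
There are $v_0\in\Z^d$ and a constant $C$ such that, for all $N\gqs1$ and every nonzero row $\mathbf p\in K[n]^m$ of degree at most $N$,
\begin{equation*}
 \ord\bigl(\mathbf p\,\bF(n,v_0)\bigr)\lqs CN.
\end{equation*}
In particular $F_1(n,v_0),\dots,F_m(n,v_0)$ are linearly independent over $K(n)$.
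\end{prop}
\begin{proof}
All constants below depend only on $\bF$ and $a$, and we may assume that $N$ is an integer.

{\em Step 1: moving through the lattice.} Choose a nonzero $Q\in K[n,y]$ such that $Q\,\partial\bF$ and each $Q\,\sigma_i^{\pm1}\bF$ is a polynomial matrix times $\bF$. Call $v\in\Z^d$ {\em good} if $Q(n,v)$ is not the zero polynomial in $n$.

Let $Q_0(y)$ be a nonzero coefficient of $Q$ as a polynomial in $n$, and take $w\in\Z^d$ at which the top homogeneous part of $Q_0$ is nonzero. Use the maximum norm on $\R^d$. By continuity there are $\eta>0$ and an integer $t_0\gqs\|w\|/\eta$ such that $v$ is good whenever $\|v-tw\|\lqs\eta t$ for some $t\gqs t_0$. Set $v_0=t_0w$.

Given $R\gqs1$, put $t=t_0+\lceil R/\eta\rceil$ and let $\mathcal C_R$ be the cube $tw+\{0,\dots,R\}^d$. By passing through $t_0w,(t_0+1)w,\dots,tw$, we can reach any $v\in\mathcal C_R$ from $v_0$ in $O(R)$ unit steps while meeting only good points. Each step, from $v'$ to $v''$ say, expresses $Q(n,v')\bF(n,v'')$ as a polynomial matrix of bounded degree times $\bF(n,v')$. Also, by induction on $j$, the column $Q^j\partial^j\bF$ is a polynomial matrix of degree $O(j)$ times $\bF$. Hence, for $v\in\mathcal C_R$ and $0\lqs j\lqs R$,
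\begin{equation}\label{move}
 Q_v(n)\,(\partial^j\bF)(n,v)=B_{j,v}(n)\,\bF(n,v_0),\qquad\deg B_{j,v}\lqs C_2R,
\end{equation}
where $Q_v\in K[n]$ is nonzero and $B_{j,v}$ is a matrix over $K[n]$.

{\em Step 2: the auxiliary series.} Put $\xi=\mathbf p\,\bF(n,v_0)$, and number the entries of $\mathbf p$ so that $p_1\ne0$. Fix $\varepsilon>0$ with
\begin{equation}\label{eps}
 (m-1)(1+\varepsilon)^{d+1}<m.
\end{equation}
For a positive integer $L$, to be chosen in Step 3, define
\begin{equation*}
 L':=\lfloor(1+\varepsilon)L\rfloor,\qquad R:=R(L'),\qquad M:=\lceil(N+C_2R)/\varepsilon\rceil.
\end{equation*}
Let $\mathcal S$ be the set given by Proposition \ref{uni} for the degree $L'$ and the cube $\mathcal C_R$.

Consider $Z=P\bF$, where the row $P\in K[n,y]^m$ has $\deg_nP\lqs M$ and total degree at most $L$ in $y$. By Leibniz's rule and \e{move}, for each $(k,v)\in\mathcal S$,
\begin{equation}\label{row}
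 Q_v(n)\,(\partial^kZ)(n,v)=\mathbf t\,\bF(n,v_0),
\end{equation}
where the row $\mathbf t=\mathbf t(k,v)\in K[n]^m$ depends $K$-linearly on $P$ and has degree at most $M+C_2R$. We require each of these rows to be proportional to $\mathbf p$:
\begin{equation}\label{prop}
 p_1t_i=p_it_1\qquad(2\lqs i\lqs m).
\end{equation}
The number of linear equations this imposes on the coefficients of $P$ is at most
\begin{equation*}
 (m-1)(M+N+C_2R+1)\binom{L'+d}{d}\lqs(m-1)(1+\varepsilon)^{d+1}(M+1)\binom{L+d}{d}.
\end{equation*}
There are $m(M+1)\binom{L+d}{d}$ unknowns, so \e{eps} provides a solution $P\ne0$.

By \e{row} and \e{prop} we have $p_1Q_v\,(\partial^kZ)(n,v)=t_1\xi$. So, for $(k,v)\in\mathcal S$, the order of $(\partial^kZ)(n,v)$ is at least $\ord\xi-M-C_2R$. Since $D=\partial_n-\partial$,
\begin{equation*}
 (D^kZ)(n,v)=\sum_{j=0}^k(-1)^j\binom kj\frac{d^{k-j}}{dn^{k-j}}\Bigl[(\partial^jZ)(n,v)\Bigr].
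\end{equation*}
Part (ii) of Proposition \ref{uni} now shows that
\begin{equation}\label{small}
 \ord\,(D^kZ)(n,v)\gqs\ord\xi-M-C_2R\qquad\text{for all $(k,v)\in\mathcal S$}.
\end{equation}

{\em Step 3: the leading coefficient.} Let $z(y)n^{-r}$ be the first nonzero term of $Z$. Proposition \ref{low} gives $r\lqs(m-1)M+C_1$. If $\kappa$ and $\kappa'$ are valid in \e{ring} for all the $F_i$, then
\begin{equation}\label{deg}
 \deg z\lqs L+\kappa(r+M)+\kappa'\lqs L+\kappa(mM+C_1)+\kappa'.
\end{equation}
But $M=O(N+L^{d/(d+1)})$. Choosing $L=C_3N$, for a large enough integer $C_3$, makes the right side of \e{deg} at most $(1+\varepsilon)L$. Then $\deg z\lqs L'$, and part (i) of Proposition \ref{uni} supplies $(k,v)\in\mathcal S$ with $(D^kz)(v)\ne0$. For this pair the left side of \e{small} equals $r$. Therefore
\begin{equation*}
 \ord\xi\lqs mM+C_1+C_2R=O(N).\qedhere
\end{equation*}
\end{proof}

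Replacing $\bF(n,y)$ by $\bF(n,y+v_0)$, which is again a basis of $V$ in $\RR$, we may assume from now on that $v_0=0$. Let $\mathcal O$ be the local ring of quotients $u'/u$ with $u,u'\in K[n,y]$ and $u(n,0)\ne0$.

\begin{lemma}\label{div}
Every $\Phi\in V\cap\RR$ is a linear combination of $F_1,\dots,F_m$ with coefficients in $\mathcal O$.
\end{lemma}
\begin{proof}
Write $u\Phi=\sum u_iF_i$ with polynomials $u\ne0$ and $u_i$. Let $\mathcal K$ be the field of Puiseux series in $1/n$ over $K$, so that $\RR\subset\mathcal K[[y]]$. By Proposition \ref{key} there are $K(n)$-linear maps $\pi_j:\mathcal K\to K(n)$ with $\pi_j(F_i(n,0))=\delta_{i,j}$. Applied to each coefficient, these become $K(n)[[y]]$-linear maps from $\mathcal K[[y]]$ to $K(n)[[y]]$, and
\begin{equation*}
 u\,\pi_j(\Phi)=\sum_iu_i\,\pi_j(F_i)\qquad(1\lqs j\lqs m).
\end{equation*}
The matrix $(\pi_j(F_i))$ is the identity at $y=0$ and so is invertible over $K(n)[[y]]$. Hence $u$ divides each $u_i$ in this ring. It is the completion of the Noetherian local ring $\mathcal O$, and by faithful flatness $u$ divides $u_i$ in $\mathcal O$.
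\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Setting $y=0$ in \e{lift} gives $\Phi(n,0)=0$. For the converse we may suppose that $\Phi\ne0$. Let $V$ be the span of the $\Phi^{[\beta]}$, and choose the basis from among them. It still has this form after the shift by $v_0$. Lemma \ref{div} gives $u\Phi=\sum u_iF_i$ for polynomials $u,u_i$ with $p(n):=u(n,0)\ne0$. If $\Phi(n,0)=0$ then $\sum u_i(n,0)F_i(n,0)=0$, and so every $u_i(n,0)$ is zero by Proposition \ref{key}. The identity we want is
\begin{equation*}
 p\,\Phi=(p-u)\Phi+\sum_iu_iF_i.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
As in the proof of Proposition \ref{clo}, we may write $\varphi_j=\Phi_j(n,0)$ with all the $\Phi_j$ in one stable space $V$. By Lemma \ref{div} each $\varphi_j$ is a fixed $K(n)$-linear combination of the $F_i(n,0)$. Clear denominators and apply Proposition \ref{key}.
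\end{proof}

The condition on the $a_i$ cannot be dropped. With $d=1$ and $a_1=0$, the series $(1+1/n)^y-1$ is $\partial$-finite and vanishes at $y=0$. It satisfies no identity \e{lift}, since $1$ and $(1+1/n)^y$ are independent over $K(n,y)$ and comparing the coefficients of $1$ would give $p=0$.

\section{Deciding identities}
Here $K=\Qb$. We first treat identities in which $y$ is free.

\begin{prop}\label{test}
There is an algorithm that decides, from an effective description of $\Phi$, whether $\Phi(n,y)=0$.
\end{prop}
\begin{proof}
Give the monomial $y^\alpha n^{-r}$ the weight $|\alpha|-2\kappa r$. By \e{ring}, the monomials in $c_r(y)n^{-r}$ have weight at most $\kappa'-\kappa r$. So if $\Phi\ne0$ then its monomials have a greatest weight $w\in\Q$. Let $\Phi^*$ be the sum of the terms of this weight. It is enough to compute a lower bound for $w$, since then only finitely many $c_r$ need to be examined.

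The Euler operator
\begin{equation*}
 \mathcal E:=2\kappa n\,\partial_n+\sum_iy_i\partial_{y_i}=2\kappa n\,\partial+\sum_i(2\kappa a_in+y_i)\,\partial_{y_i}
\end{equation*}
multiplies each monomial by its weight. It need not preserve stable spaces, so we approximate it by an operator that does:
\begin{equation*}
 \tilde{\mathcal E}:=2\kappa n\,\partial+\sum_i(2\kappa a_in+y_i)\sum_{j=1}^{2\kappa}\frac{(-1)^{j-1}}{j}(\sigma_i-1)^j.
\end{equation*}
On polynomials $\sigma_i=\exp(\partial_{y_i})$. The inner sum therefore differs from $\partial_{y_i}$ by a power series in $\partial_{y_i}$ that is divisible by $\partial_{y_i}^{2\kappa+1}$. Consequently $\tilde{\mathcal E}-\mathcal E$ lowers weights by at least $1$, and
\begin{equation}\label{eig}
 \tilde{\mathcal E}^j\Phi=w^j\Phi^*+\text{terms of weight less than $w$}.
\end{equation}

As explained in Section \ref{ini}, we can compute polynomials $P_j(n,y)$, not all zero, with $\sum_jP_j\tilde{\mathcal E}^j\Phi=0$. Let $w_1$ be the greatest weight occurring in any $P_j$, and let $P_j^*$ be the part of $P_j$ of weight $w_1$. If $\Phi\ne0$ then the terms of weight $w+w_1$ give, by \e{eig},
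\begin{equation*}
 \sum_jP_j^*(n,y)\,w^j=0.
\end{equation*}
Extracting the coefficient of a monomial that occurs in some $P_j^*$ shows that $w$ is a root of a known nonzero polynomial over $\Qb$. This provides the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
By Proposition \ref{clo} we can compute an effective description of a series $\Phi$ with $\Phi(n,0)=P(n,\varphi_1,\dots,\varphi_t)$. Carry out two procedures in alternate steps.
\begin{enumerate}
\item[(i)] Compute the coefficients of $\Phi(n,0)$ in turn. If one is nonzero, stop: the identity is false.
\item[(ii)] Run through the countably many choices of $p$ and $(u_\beta)$ allowed in Theorem \ref{main}. For each, apply Proposition \ref{test} to the difference of the two sides of \e{lift}, which has a computable effective description. If it is zero, stop: the identity is true.
\end{enumerate}
By Theorem \ref{main}, exactly one of these procedures stops.

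For the last assertion, consider the polynomials $P$ of bounded total degree for which $P(n,\varphi_1,\dots,\varphi_t)$ has order at least $N$. They form a computable $\Qb$-space of finite dimension, which decreases with $N$ and is eventually the space of relations. Increase $N$ until every member of a basis passes the test above.
\end{proof}

\section{More on Ramanujan's two expansions}
Theorem \ref{main} reduces questions about $\theta$ to questions about antiderivatives for $\partial$. To these we may apply a theorem of Ostrowski, in the form given by Kolchin \cite[Sect. 2]{Kol}. Let $\mathcal F\subset\Omega$ be differential fields of characteristic zero with the same field of constants. If elements of $\Omega$ with derivatives in $\mathcal F$ are algebraically dependent over $\mathcal F$, then a nontrivial linear combination of them, with constant coefficients, lies in $\mathcal F$.

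Take $K=\C$ and recall $G$ and $T$ from Section \ref{sad}. Let $\mathcal A\subset\RR$ be the algebra generated over $\C[n,y]$ by $1/n$, $1/G$, all $1/(s+l)$ with $l\in\Z$, and all $\partial_y^kG$. By \e{sys} it is preserved by $\partial$, $\sigma^{\pm1}$ and $\partial_y$. For $X:=T/G$ we find
\begin{equation}\label{xeq}
 \partial X=-\frac{2}{nG},\qquad\sigma X=X+\frac{2}{sG}.
\end{equation}
So the same operators preserve $\mathcal A[X,\partial_yX,\dots]$. The generators of this algebra are $\partial$-finite, and hence so are all its elements.

Fix finitely many distinct pairs $(\lambda_j,\mu_j)$ with $\lambda_j\ne0$, and put $z_j:=\lambda_jn+\mu_j$. Let $a_1,\dots,a_d$ be a $\Z$-basis of the group generated by the $\lambda_j$, so that $\lambda_j=\mathbf m_j\cdot a$ for nonzero $\mathbf m_j\in\Z^d$. A subscript $j$ on a series will indicate the substitution $(n,y)\mapsto(z_j,\mathbf m_j\cdot y)$, which takes us to the ring $\RR$ in $d$ variables. It preserves $\partial$-finiteness, and $\partial(\Phi_j)=\lambda_j(\partial\Phi)_j$. Let $\mathcal B$ be the $\C[n,y]$-algebra generated by all the $\mathcal A_j$, and write $X_{j,k}:=(\partial_y^kX)_j$.

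\begin{lemma}\label{ind}
The series $X_{j,k}$, for all $j$ and all $k\gqs0$, are algebraically independent over $\mathcal B$.
\end{lemma}
\begin{proof}
Extend $\partial$ to an algebraic closure $\Omega$ of the fraction field of $\RR$. Its field of constants $\mathsf C$ is algebraically closed and contains each $s_i$. It also contains $b_j:=z_j+\mathbf m_j\cdot y$, which is not an integer. Put $E_j:=(1/(nG))_j$ and $L_j:=-(\partial_yG/G)_j$. By \e{sys},
\begin{equation}\label{el}
 \frac{\partial E_j}{E_j}=\lambda_j\left(\frac{b_j-1}{z_j}-1\right),\qquad\partial L_j=\frac{\lambda_j}{z_j},
\end{equation}
and $\partial$ kills $\partial_y^k(\partial_yG/G)$ for $k\gqs1$. Hence $\mathcal B$ lies in the field $\mathcal F$ generated over $\mathsf C(n)$ by the $E_j$ and $L_j$. Moreover \e{xeq} shows that $\partial X_{j,k}$ is $E_j$ times a polynomial in $L_j$ over $\mathsf C$ of exact degree $k$.

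The field $\mathcal F$ is a Picard--Vessiot extension of $\mathsf C(n)$. Its Galois group multiplies each $E_j$ by a character $\chi_j$ and adds constants to each $L_j$, so it is commutative, and its fixed field is $\mathsf C(n)$. The logarithmic derivative of a rational function vanishes at infinity and has integer residues. By \e{el}, therefore, neither $E_j$ nor $E_i/E_j$ for $i\ne j$ lies in $\mathsf C(n)$. This means that the $\chi_j$ are nontrivial and distinct, and so the sum of the spaces $\mathsf C[L_j]E_j$ is direct. Also $L_j\notin\mathsf C(n)$, so the only common eigenvectors of the group in this sum are the constant multiples of the $E_j$.

Suppose that the $X_{j,k}$ are dependent. By Ostrowski's theorem, some nonzero element of the direct sum has an antiderivative in $\mathcal F$. Its orbit spans a space of finite dimension, which contains a common eigenvector because the group is commutative. Thus $E_j=\partial Y$ for some $j$ and some $Y\in\mathcal F$.

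Each automorphism $\tau$ sends $Y$ to $\chi_j(\tau)Y+c(\tau)$ for a constant $c(\tau)$. Choose $\tau_0$ with $\chi_j(\tau_0)\ne1$, and add a constant to $Y$ to make $c(\tau_0)=0$. Commutativity then makes every $c(\tau)$ zero. So $U:=Y/E_j$ is a rational function of $z=z_j$ over $\mathsf C$, and
\begin{equation*}
 \frac{dU}{dz}+\left(\frac{b_j-1}{z}-1\right)U=\frac1{\lambda_j}.
\end{equation*}
As $b_j\notin\Z$, the function $U$ has no finite poles. Comparing degrees shows that it is a nonzero constant. But then the left side has a pole at $z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{only}]
A relation can involve only finitely many pairs $(\lambda,\mu)$, and we take these to be the $(\lambda_j,\mu_j)$. Let $\Phi$ be a polynomial in the $X_{j,k}$ over $\mathcal B$ with $\Phi(n,0)=0$. Theorem \ref{main} gives an identity \e{lift}, in which each $\Phi^{[\beta]}$ is again a polynomial in the $X_{j,k}$ over $\mathcal B$. Lemma \ref{ind} lets us compare coefficients on the two sides, and we find that every coefficient of $\Phi$ vanishes at $y=0$. Hence the $X_{j,k}(n,0)$ are algebraically independent over the image $\mathcal B_0$ of $\mathcal B$ at $y=0$.

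Now $\partial_n=\partial+\partial_y$ preserves $\mathcal A$, and $\partial_n^kX-\partial_y^kX$ lies in $\mathcal A$ by \e{xeq}. From \e{val} we have $\theta(n)=-\frac n2G(n,0)X(n,0)$. Therefore
\begin{equation*}
 \theta^{(k)}(z_j)+\frac{z_j}2\,G(z_j,0)\,X_{j,k}(n,0)
\end{equation*}
is a $\mathcal B_0$-linear combination of $1$ and the $X_{j,l}(n,0)$ with $l<k$. These triangular relations show that the $\theta^{(k)}(z_j)$ are algebraically independent over the fraction field of $\mathcal B_0$. By \e{val} again, each $g^{(k)}(z_j)$ is algebraic over this field, and the theorem follows.
\end{proof}

We close with what is left open. We have given no bound on the running time of the algorithm in Theorem \ref{dec}. It lists the relations of each degree, but we have not shown how to tell when those found so far generate all the others. Finally, the integral for the Stirling number counting partitions of a set of size $2n$ into $n$ blocks has the phase $2\log x-\log(e^x-1)$, which is not of the form treated in Section \ref{sad}. We do not know whether identities remain decidable when such phases are allowed.

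\end{document}
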